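\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\Fac}{\mathrm{Fac}}
\newcommand{\W}{\mathcal W}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pf}{\noindent{\sc Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{Complexity thresholds for decompositions of the set of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An infinite word is in the class $\W_k$ if each of its factors is a product of $k$ words from one language of bounded complexity. Cassaigne, Frid, Puzynina and Zamboni proved that $\W_2$ consists of the words of linear complexity, and asked how small the complexity of a word outside all $\W_k$ can be. We answer this question and find, for every $k$, which sufficiently regular complexity bounds force membership in $\W_k$. For $\W_3$ the exact threshold is $n\log\log n$. All words of complexity $O(n\log n)$, $O(n\log n\log\log n)$, and so on, are in $\W_4$, while some uniformly recurrent word of complexity $O(n(\log n)^{1+\varepsilon})$ is in no $\W_k$. We also show that the factors of any word of complexity $p(n)$ are products of two words from a language of complexity $O(p(24n)/n+1)$. Consequently, the largest cost of a word of complexity $O(n^\alpha)$ is exactly $\alpha-1$.
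\end{abstract}

\section{Preliminaries}

The complexity $p_u(n)$ of an infinite word $u$, going back to Morse and Hedlund \cite{MH}, is the number of its factors of length $n$. The complexity $p_S(n)$ of a language $S$ is the number of its words of length $n$. Cassaigne, Frid, Puzynina and Zamboni \cite{CFPZ} introduced the class $\W_k$ of words whose factors can all be cut into $k$ pieces taken from languages of bounded complexity. Their main theorem (see also \cite{CFPZ2}) says that $u\in\W_2$ if and only if $p_u(n)=O(n)$. They also built words of complexity $O(n^2f(n))$, with $f\to\infty$ arbitrarily slowly, that belong to no $\W_k$, and asked for the minimal complexity of such a word.

In \cite{CFPZ3} the same authors define the \emph{cost} of $u$ as the infimum of those $\beta\ge0$ for which the factors of $u$ are products of boundedly many words from a language of complexity $O(n^\beta)$. For $0<\beta<1$ they obtain a word of complexity $O(n^{2+\beta})$ and cost at least $\beta$. The arXiv version of that paper leaves open whether a word of subquadratic complexity can have positive cost. We are not aware of later progress on either question.

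Here we answer both. Theorem~\ref{t:two} extends the theorem on $\W_2$ to arbitrary complexity and, with Theorem~\ref{t:series}, determines the largest possible cost. Theorems~\ref{t:some} and~\ref{t:each}, our main results, say which complexity bounds force membership in some $\W_k$, and in a given $\W_k$.

Several ideas are borrowed. Cutting at markers, with separate care for periodic stretches, comes from \cite{CFPZ}; synchronizing sets \cite{KK} use a similar separation. Lemma~\ref{l:base} is a counting argument known in data compression \cite{RRRS,KNP}. The sum in Lemma~\ref{l:select} appears as a criterion for firefighting on trees in \cite[Section~5]{CDEJ}. Trading the number of pieces against iterated slowly growing functions recalls the range query bounds of Yao \cite{Yao} and of Alon and Schieber \cite{AS}. Apart from the theorem of Fine and Wilf \cite{FW}, everything we use is proved below.

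\section{Classes and basic decomposition}

Alphabets are finite and logarithms are to base 2; the $s$th iterate of $\log$ is $\log^{(s)}$. Intervals of positions consist of integers, and their length is their cardinality. For $u=u_1u_2\cdots$ we write $u[i,j)=u_i\cdots u_{j-1}$, and $\Fac(u)$ is the set of factors. Taking the union of the $k$ languages, we see that $u\in\W_k$ if and only if $\Fac(u)\subseteq S^k$ for some $S$ with $p_S(n)=O(1)$. Our languages $S$ always contain the empty word, and $\W_k\subseteq\W_{k+1}$.

\begin{lemma}\label{l:base}
For each $n\ge1$ there are at most $p_u(3n)/n+1$ intervals of length $2n$ such that every factor of $u$ of length $n$ has an occurrence inside one of them.
\end{lemma}
\pf Take the intervals $(jn,(j+2)n]$ for those $j\ge0$ for which the first occurrence of some factor of length $n$ starts in $(jn,(j+1)n]$. If $j\ge1$ is such an index and $t\in((j-1)n,jn]$, then $u[t,t+3n)$ contains that first occurrence, so it is itself a first occurrence. Thus each such $j$ accounts for $n$ factors of length $3n$, and all these factors are distinct. \epf

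\begin{theorem}\label{t:two}
For every infinite word $u$ there is a language $S$ such that $\Fac(u)\subseteq S^2$ and $p_S(n)\le100\,(p_u(24n)/n+1)$ for all $n\ge1$.
\end{theorem}
\pf Put the factors of length at most 3 into $S$. For any other factor $v$, let $h$ be the power of two with $4h\le|v|<8h$. Since $v$ extends to a factor of length $8h$, it occurs, starting at a position $i$, inside one of at most $p_u(24h)/(8h)+1$ intervals of length $16h$. Cut it at the multiple $c$ of $h$ with $h\le c-i<2h$, and put both pieces into $S$. Their lengths lie in $[h,8h)$.

A length $n$ lies in $[h,8h)$ for at most three values of $h$. For each of them there are at most $16(p_u(24n)/n+1)$ cutting points, and each point gives at most two words of length $n$. The short factors add at most $3p_u(24n)/n$. \epf

A \emph{gauge} is a nondecreasing function $f:[1,\infty)\to[1,\infty)$ with $f(2n)=O(f(n))$. A formula such as $\log\log n$ stands for a gauge that agrees with it for large $n$. Let $\Cl(f)$ be the class of infinite words with $p_u(n)=O(nf(n))$. A gauge is \emph{slow} if $f(n^2)=O(f(n))$; it is then bounded by a power of $\log n$ for large $n$. Put
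\[\sigma(a,b)=\sum_{a\le i\le b}\frac1{if(i)}.\]
For a gauge with $f(n)=n^{o(1)}$ and for large $n$, define
\[\rho_1(n)=f(n)+\log n,\qquad \rho_{r+1}(n)=2+\frac1{\sigma(\rho_r(n),n)}.\]

\begin{lemma}\label{l:sigma}
Let $f$ be a gauge with $f(n)=n^{o(1)}$.
\begin{enumerate}
\item[(a)] $\sigma(a,2a)=\Theta(1/f(a))$ for $a\ge1$.
\item[(b)] $\sigma(a,n)=O(\sigma(a,\sqrt n))$ for large $n$ and $a\le n^{1/4}$.
\item[(c)] If $f$ is slow and $E\ge1$ is fixed, then $\sigma(a,a^2)=\Theta(\log a/f(a))$ and $\sigma(a,b)=O(\sigma(a^E,b))$ for $a\ge2$ and $b\ge a^{2E}$.
\item[(d)] Each $\rho_r(n)$ is defined for large $n$ and is $n^{o(1)}$. If $\rho_r\to\infty$ along a sequence of values of $n$, then along it $\rho_s\to\infty$ and $\rho_{s+1}=o(\rho_s)$ for all $s<r$.
\end{enumerate}
\end{lemma}
\pf Part (a) follows from $f(2a)=O(f(a))$. For (b), monotonicity gives $\sigma(\sqrt n,n)=O(\log n/f(\sqrt n))$ and $\sigma(n^{1/4},\sqrt n)=\Omega(\log n/f(\sqrt n))$. In (c), $f$ varies by a bounded factor on $[a,a^{2E}]$. This gives the first estimate, and shows that $\sigma(a,a^E)=O(\sigma(a^E,a^{2E}))$, which gives the second. Finally, (a) yields $\rho_{s+1}=O(f(\rho_s))$ whenever $2\rho_s\le n$, and (d) follows by induction. \epf

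\section{Almost linear complexity and $\W_k$}

We can now state the main results.

\begin{theorem}\label{t:some}
Let $f$ be a gauge with $f(n)=n^{o(1)}$. If some $\rho_r$ is bounded, then $\Cl(f)\subseteq\W_{4r-2}$. If no $\rho_r$ is bounded, then $\Cl(f)$ contains a uniformly recurrent word that belongs to no $\W_k$.
\end{theorem}

\begin{theorem}\label{t:each}
Let $f$ be a gauge.
\begin{enumerate}
\item $\Cl(f)\subseteq\W_3$ if and only if $f(n)=O(\log\log n)$.
\item If $f$ is slow and $r\ge2$, then
\[\Cl(f)\subseteq\W_{2r}\iff\Cl(f)\subseteq\W_{2r+1}\iff\rho_r\text{ is bounded}.\]
\end{enumerate}
\end{theorem}

This section constructs the decompositions. The negative statements are proved in Section~\ref{s:lower}.

Fix a gauge $f(n)=n^{o(1)}$ and $u\in\Cl(f)$. Extend $u$ to a bi-infinite word $x$ by writing a new letter at all positions $i\le0$. The new factors of length $n$ all occur in $(-n,n]$. So, by Lemma~\ref{l:base}, there is a constant multiple $F$ of $f$ such that every factor of $x$ of length $n$ occurs inside one of at most $F(n)$ intervals of length $2n$. We call them the \emph{base intervals of order $n$}. In particular, $p_x(n)\le2nF(n)$. We use no other property of $x$. This property is invariant under reversal, so each construction below has a mirror version.

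Given a language $S$, a \emph{jump} from $i$ to $j\ge i$ means that $x[i,j)\in S$. The plan is to jump from both ends of a factor to sparser and sparser sets of markers, and then to join the two markers reached. A \emph{scale} is a power of two which is at least $m_0$, a large constant depending only on $f$ and $F$.

\subsection{Markers and periodic occurrences}

\begin{lemma}\label{l:mark}
Let $m$ be a scale, $K\ge1$ an integer, and $D$ a set of at most $Km$ factors of $x$ of length $4m$. There are a set $B\subseteq\Z$ of \emph{markers} and a set $\Pi$ of pairs $(w,\ell)$, where $w$ is a word of length $4m$ and $m\le\ell<3m$, such that:
\begin{enumerate}
\item[(a)] each $\ell$ appears in at most $3K+1$ pairs;
\item[(b)] if $w=x[i,i+4m)\in D$, then $i+\ell\in B$ for some pair $(w,\ell)\in\Pi$;
\item[(c)] an interval of length $m$ contains $O(f(m)^3\sqrt{\log m})$ markers, and at most $m^{1/4}$;
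\item[(d)] for $N\ge4m$, there are $O(Nf(N)m^{-3/4})$ distinct words $x[y,y+N)$ with $y\in B$.
\end{enumerate}
The implied constants and $m_0$ do not depend on $K$ or $D$.
\end{lemma}
\pf Write $F=F(4m)$ and $q=\lfloor m/(2F)\rfloor$, so that $m/q=O(F)$. Call a word \emph{periodic} if it has a period at most $q$.

\smallskip\noindent\emph{Periodic words.} A \emph{run} is a maximal interval, finite or infinite, of length at least $4m$ on which $x$ is periodic. The theorem of Fine and Wilf says that a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. Hence distinct runs share fewer than $2q$ positions, and every subinterval of a run of length at least $2q$ has the same least period $p$ as the run. The \emph{root} of the run is its lexicographically least factor of length $p$.

There are at most $2F$ different roots. Indeed, each root belongs to a run that contains $4m$ consecutive positions of a base interval of order $4m$. Such blocks of $4m$ positions lie in the same run if their starting points are at distance at most $2m$, so a base interval accounts for at most two roots. We can therefore give the roots $\lambda$ pairwise disjoint intervals $I_\lambda\subseteq[m,2m)$ of length $q$. For each $\ell\in I_\lambda$, put into $\Pi$ the pair $(w,\ell)$, where $w$ is the word of length $4m$ and period $|\lambda|$ in which $\lambda$ occurs after the first $\ell$ letters.

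In a run with root $\lambda$, let $e$ be the start of the last occurrence of $\lambda$, or of any occurrence if the run is infinite to the right. Let $q'\in(q/2,q]$ be the largest multiple of $|\lambda|$ not exceeding $q$. Declare the positions of the run congruent to $e$ modulo $q'$ to be markers. If $[i,i+4m)$ lies in the run, then $i+\ell$ is a marker for some $\ell\in I_\lambda$, which proves (b) for periodic words.

No position lies in three runs, since the middle run would be shorter than $4q$. So an interval of length $m$ meets at most four runs and contains $O(F)$ of these markers.

\smallskip\noindent\emph{Other words.} For each nonperiodic $w\in D$ fix an occurrence inside a base interval, starting at $s(w)$. Split these words into $O(F^2)$ groups so that in each group the positions $s(w)$ lie in an interval $[g,g+q)$. We assign lengths $\ell(w)$ in rounds. In one round we take a group and a \emph{target} $c\in[g+2m,g+3m)$. Every word of the group that has no length yet receives $\ell(w)=c-s(w)\in[m,3m)$, unless this length is \emph{full}. The lengths given in one round are distinct.

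Let $h=\lceil\sqrt{\log m}\,\rceil$. We make two passes, each with $h$ rounds per group. In the first pass, a length is full once it has been given $2K$ times. At most $m/2$ lengths are ever full, so by averaging over $c$ some target serves at least half of the waiting words of the group. After this pass at most $2^{-h}Km$ words are waiting. In the second pass, a length is full once it has been given $K$ times during that pass. Now at most $2^{-h}m$ lengths are ever full, so some target leaves at most a fraction $2^{-h}$ of the waiting words. A group has at most $q<2^{h^2}$ words, so none remains.

Put the pairs $(w,\ell(w))$ into $\Pi$, and declare $i+\ell(w)$ a marker whenever $x[i,i+4m)=w$. This gives (a) and (b).

\smallskip\noindent\emph{Proof of (c).} The markers just defined for a group have the form $c+\Delta$. Here $c$ is one of the $2h$ targets of the group, and $\Delta$ is a \emph{shift}: some word $w$ of the group occurs at $s(w)+\Delta$. We claim that an interval of length $q$ contains at most two shifts of the group.

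Suppose that it contains three, $\Delta_1,\Delta_2,\Delta_3$, coming from words $w_1,w_2,w_3$. Put $J=[g+q,g+4m)$. The occurrence of $w_t$ at $s(w_t)$ covers $J$, so $x$ reads the same on $J$ and on each $J+\Delta_t$. Thus it has the period $p=|\Delta_1-\Delta_2|<q$ there. Let $[\alpha,\beta)$ be the maximal interval of period $p$ containing $J$. The intervals $J+\Delta_t$ overlap in at least $p$ positions, so they lie in one maximal interval $[\alpha',\beta')$ of period $p$. As $w_t$ is not periodic, its occurrence at $s(w_t)$ contains $\alpha-1$ or $\beta$. Accordingly, $\Delta_t=\alpha'-\alpha$ or $\Delta_t=\beta'-\beta$. Two of the shifts must then coincide, which proves the claim.

So an interval of length $m$ contains $O(F^2\cdot h\cdot m/q)=O(F^3h)$ markers in all. This is at most $m^{1/4}$ if $m_0$ is large.

\smallskip\noindent\emph{Proof of (d).} If $y$ is a marker of a run that contains $[y,y+N)$, then $x[y,y+N)$ is determined by the root. This gives at most $2F$ words. For any other marker $y$, the word $x[y-4m,y+N)$ certifies that $y$ is a marker: it contains either the occurrence of $w\in D$ that produced $y$, or at least $4m$ letters of the run together with the letter that ends it. Hence the corresponding position is a marker in every occurrence of this word. One occurrence lies in a base interval of order $2N$. By (c), these intervals contain at most $F(2N)\lceil4N/m\rceil m^{1/4}$ markers. \epf

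\subsection{Selection of prefixes}

A single scale has room for $O(m)$ words, while there may be about $mf(m)$ factors to serve. The next lemma shares them between several scales.

\begin{lemma}\label{l:select}
Let $T_1,\dots,T_h$ be nonempty finite sets of words, the words of $T_j$ having length $\ell_j$, with $\ell_1<\dots<\ell_h$. Suppose that each word of $T_{j+1}$ has a prefix in $T_j$. If the integers $b_j\ge0$ satisfy $\sum_jb_j/|T_j|\ge1$, then one can select at most $b_j$ words from each $T_j$ so that every word of $T_h$ has a selected prefix.
\end{lemma}
\pf We use induction on $h$. If $b_1\ge|T_1|$, select all of $T_1$. Otherwise $h\ge2$. Put $\theta=b_1/|T_1|$ and select $b_1$ words of $T_1$ uniformly at random. Let $T_j'$ consist of the words of $T_j$ with no selected prefix, so that $\mathbb E|T'_j|=(1-\theta)|T_j|$. If $T_h'$ is empty for some outcome, we are done. If not, all $T_j'$ are always nonempty, and Jensen's inequality gives
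\[\mathbb E\sum_{j\ge2}\frac{b_j}{|T_j'|}\ \ge\ \frac1{1-\theta}\sum_{j\ge2}\frac{b_j}{|T_j|}\ \ge\ 1.\]
So for some outcome the induction hypothesis applies to $T_2',\dots,T_h'$. \epf

Give the scale $n$ the \emph{weight} $1/f(n)$. For $\theta>0$, split the scales from some point on into consecutive \emph{$\theta$-windows}: each window is the shortest initial segment of the remaining scales whose weight is at least $\theta$. If there is no such segment, the remaining scales are left over.

Weights do not increase, so a set of consecutive scales has weight less than $\theta$ if it is a proper part of a window or a finite part of the leftover. Hence any finite set of consecutive scales of weight at least $2\theta$, taken among those being split, contains a window. Note also that for $a\ge2m_0$ the scales in $(a/2,b]$ have total weight at least $\sigma(a,b)$.

\begin{lemma}\label{l:jump}
For each $\eta>0$ there are a language $S$ of bounded complexity and, for each scale $m$, a set $B_m$ satisfying Lemma~\ref{l:mark}(c), with the following property. Put $B_1=\Z$, and let $m$ be $1$ or a scale. If
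\[i\in B_m,\qquad a\ge2\max(m,m_0),\qquad\sigma(a,b)\ge\eta m^{-1/2},\]
then there is a jump of length less than $3b$ from $i$ to $B_n$ for some scale $n\in(a/2,b]$.
\end{lemma}
\pf We construct the sets $B_m$ in increasing order of $m$, by Lemma~\ref{l:mark}. Suppose that $B_m$ is known. For a scale $n>m$ put $T(n)=\{x[i,i+4n):i\in B_m\}$. By Lemma~\ref{l:mark}(d), or by the bound on $p_x$ if $m=1$, we have $|T(n)|\le Cnf(n)m^{-3/4}$ with $C$ independent of $\eta$. Put $K=\lceil2C/\eta\rceil$ and $b_n=K\lceil nm^{-1/8}\rceil$. Split the scales $n>m$ into $\theta$-windows with $\theta=\eta m^{-1/2}/2$. Unless $B_m$ is empty, every window satisfies
\[\sum_n\frac{b_n}{|T(n)|}\ge\frac KC\,m^{5/8}\,\theta\ge1.\]
By Lemma~\ref{l:select}, we can select at most $b_n$ words of each $T(n)$ so that, for every $i\in B_m$ and every window, $x[i,i+4n)$ is selected for some $n$ in that window.

When we come to the scale $n$, let $D_n$ be the set of words of length $4n$ selected for all $m<n$. Then $|D_n|\le2Kn\sum_{j\ge0}2^{-j/8}\le25Kn$. Lemma~\ref{l:mark} applied to $D_n$ gives $B_n$ and $\Pi_n$. For each $(w,\ell)\in\Pi_n$, put the prefix of $w$ of length $\ell$ into $S$. A length belongs to $[n,3n)$ for at most two scales, so $p_S$ is bounded. Under the hypotheses on $a$ and $b$, the range $(a/2,b]$ contains a window for $m$, and Lemma~\ref{l:mark}(b) provides the jump. \epf

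\subsection{Construction and proof}

First we show how to join two sparse sets with two more pieces.

\begin{lemma}\label{l:join}
Let $S$ have bounded complexity and let $s$ be fixed. Suppose that for each large power of two $n$ there are sets $A,A'\subseteq\Z$, with $O(n/\rho_1(n)^3)$ points in every interval of length $n$, such that every position leads to $A$, and is reached from $A'$, by at most $s$ jumps of total length at most $n/8$. Then $u\in\W_{2s+2}$.
\end{lemma}
\pf Let $G$ be the set of multiples of $n/8$ in the base intervals of order $2n$; then $|G|=O(f(n))$. For each factor $v$ with $n\le|v|<2n$ fix an occurrence $[i,i')$ in one of these intervals. Fix also the points $y\in A$ and $y'\in A'$ given by the jumps from $i$ and to $i'$, and a point $g\in G$ with $n/4\le g-i<3n/8$. For every $c\in[g,g+n/8)$, both $c-y$ and $y'-c$ lie in $L=[n/8,2n)$. It remains to cut $x[y,y')$ in two.

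For each element $g$ of $G$ draw $4\log n$ \emph{centres} in $[g,g+n/8)$, uniformly and independently. There are $O(\rho_1^2)$ centres in all; list them in the order of drawing. For a centre $c$, the sets
\[\Lambda(c)=(c-A)\cap L,\qquad\Lambda'(c)=(A'-c)\cap L\]
have size $O(n/\rho_1^3)$. For each $\ell$, add to $S$ the word $x[c-\ell,c)$ for the first centre $c$ with $\ell\in\Lambda(c)$, if there is one. Likewise, add $x[c,c+\ell)$ for the first centre with $\ell\in\Lambda'(c)$. Each length belongs to $L$ for at most four values of $n$, so $p_S$ stays bounded.

Fix $v$. A centre $c$ drawn for its point $g$ cuts $x[y,y')$ into two words of $S$, unless $c-y\in\Lambda(c^*)$ or $y'-c\in\Lambda'(c^*)$ for an earlier centre $c^*$. Conditionally on the earlier centres, this failure has probability $O(1/\rho_1)$, which is at most $1/2$ for large $n$. So all the centres for $g$ fail with probability at most $n^{-4}$. There are only $n^{2+o(1)}$ words $v$, so some choice of centres works for all of them. Finally, add to $S$ the finitely many short factors not yet treated. \epf

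\noindent{\sc Proof of the inclusions in Theorems~\ref{t:some} and~\ref{t:each}(2).} Suppose that $\rho_r\le R$; necessarily $r\ge2$. Fix an integer $E\ge4$ with $2^E\ge m_0$. Apply Lemma~\ref{l:jump} with $\eta$ small enough in terms of $f,m_0,R,r,E$. Let $n$ be a large power of two, and write $\rho_t=\rho_t(n)$.

For $1\le t<r$, say that a position has \emph{level $t$} if it lies in some $B_m$ with $\rho_t^E\le m\le\sqrt n$. Every position has level $r$, with $m=1$. An interval of length $n$ contains at most $\sum nm^{-3/4}=O(n/\rho_1^3)$ positions of level 1, the sum being over the scales $m\ge\rho_1^E$.

Let $i\in B_m$ have level $t+1$; we move it to level $t$. We may assume that $m<\rho_t^E$. Since $\rho_{t+1}\le Rm^{1/2}$, Lemma~\ref{l:sigma}(b) gives
\begin{equation}\label{e:mass}
\sigma(\rho_t,\sqrt n)=\Omega(1/\rho_{t+1})=\Omega(m^{-1/2}).
\end{equation}
Put $a=2\rho_t^E$. Then $2\max(m,m_0)\le a\le\rho_t^{E+1}$ and $a=n^{o(1)}$.

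If $f$ is slow, Lemma~\ref{l:sigma}(c) and \eqref{e:mass} give $\sigma(a,\sqrt n)=\Omega(m^{-1/2})$. By Lemma~\ref{l:jump}, one jump leads to level $t$.

In general two jumps suffice. If $\rho_t\ge2\max(m,m_0)$, we first use \eqref{e:mass} and Lemma~\ref{l:jump} to jump to a scale in $(\rho_t/2,\sqrt n]$. Whether or not this jump is made, we are now in some $B_m$ with $\rho_t\le2m_0m$ and $m\le\sqrt n$. If $m\ge\rho_t^E$, we have reached level $t$. Otherwise, since $a=O(m^E)$ and $f(a)=a^{o(1)}$,
\[\sigma(a,2a)=\Omega(1/f(a))=\Omega(m^{-1/2}).\]
A second jump then leads to a scale in $(\rho_t^E,2a]$, and hence to level $t$.

So level 1 is reached in at most $2(r-1)$ jumps, or $r-1$ jumps if $f$ is slow. Their total length is $O(\sqrt n)$. The mirror construction gives $A'$, and Lemma~\ref{l:join} shows that $u\in\W_{4r-2}$, or $u\in\W_{2r}$ if $f$ is slow. \epf

\subsection{Three factors}

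With three pieces, the middle piece has to join the two markers directly. To spread its lengths, we let the left marker decide which set of right markers is used.

\medskip\noindent{\sc Proof of the inclusion in Theorem~\ref{t:each}(1).} We may take $f(n)=\log\log n$. Split all scales into $\theta$-windows with $\theta=1/200$. If $m_0$ is large, the scales in $[\mu,\mu(\log\mu)^{1/100}]$ have weight at least $\theta$ for every scale $\mu$. So the window starting at $\mu$ lies in this range.

In each window $W$, apply Lemma~\ref{l:select} to the sets of all factors of length $4m$, $m\in W$, with $b_m=Km$ for a large constant $K$. Then apply Lemma~\ref{l:mark} to the selected words, and put into $S$ the prefixes given by the pairs. If $B_W$ is the union of the marker sets for $m\in W$, every position has a jump of length less than $3\max W$ to $B_W$.

The mirror construction gives sets $B'_W$, and pairs $(w,\ell)$ that describe suffixes. Choose integers $\tau_W\in[0,\min W)$ uniformly and independently. For each mirror pair $(w,\ell)$ of a scale $m\in W$, put into $S$ the suffix of $w$ of length $\ell+\tau_W<4m$. For any choice of the $\tau_W$, the complexity of $S$ is bounded, and every position is reached from $B'_W-\tau_W$ by a jump of length less than $4\max W$.

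Let $n$ be a large power of two. There are $\Omega(\log n/\log\log n)$ windows inside $[\sqrt n,n/16]$. The last of them, $V$, satisfies $\min V\ge n/(32(\log n)^{1/50})$. Let $Y$ be the set of points of $B_V$ in the base intervals of order $2n$. By Lemma~\ref{l:mark}(c),
\[|Y|=O\big((\log\log n)^4(\log n)^{1/2+1/50}\big),\]
so $|Y|\le(\log n)^{2/3}$. We can therefore assign distinct windows $W(y)\subseteq[\sqrt n,n/16]$ to the points $y\in Y$, independently of the $\tau_W$. Add to $S$ all the words
\begin{equation}\label{e:mid}
x[y,y+\ell)\quad\text{with}\quad y\in Y,\quad n/2\le\ell<2n,\quad y+\ell\in B'_{W(y)}-\tau_{W(y)}.
\end{equation}
A factor with length in $[n,2n)$ has an occurrence in a base interval of order $2n$. Jump from its beginning to some $y\in Y$, and to its end from $B'_{W(y)}-\tau_{W(y)}$. What remains is a word \eqref{e:mid}, so the factor is in $S^3$.

It remains to bound the number of words \eqref{e:mid} of a given length $\ell$. By Lemma~\ref{l:mark}(c), an interval of length $\mu=\min W$ contains at most $\sum_{m\in W}m^{1/4}\le\mu^{1/2}$ points of $B'_W$. So for each $y$ the last condition in \eqref{e:mid} has probability at most $n^{-1/4}$, and these events are independent for distinct $y$. The probability that eight of them occur for some $\ell$ is at most
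\[2n\,|Y|^8n^{-2}\le2(\log n)^6/n.\]
The sum of these bounds over all sufficiently large powers of two is less than 1. Hence for some choice of the $\tau_W$, each such $n$ contributes at most seven words of each length, and each length is concerned by at most two values of $n$. Adding the short factors to $S$ finishes the proof. \epf

\section{Words of prescribed complexity}\label{s:lower}

All our negative results come from one Toeplitz word for each gauge $f$. Put
\[P_j=2^{\,j+\lfloor\log(f(2^j)/f(1))\rfloor}.\]
Then $P_0=1$, $P_j=\Theta(2^jf(2^j))$, and the ratios $P_{j+1}/P_j\ge2$ are bounded powers of two. Let $\nu(i)$ be the exponent of 2 in $i$. Define a word $u=u^{(f)}$ over a finite alphabet by
\[u_i=\big(j\bmod2,\ \lfloor i/P_j\rfloor\bmod(P_{j+1}/P_j)\big),\qquad\text{where }j=\nu(i).\]
For $\ell\ge1$ put $M(\ell)=P_j$ with $j=\max(0,\lfloor\log\ell\rfloor-1)$. Thus $M(\ell)=\Theta(\ell f(\ell))$. For $\ell\le\ell'$, the number $M(\ell)$ divides $M(\ell')$, and $M(\ell)/M(\ell')=O(\ell/\ell')$.

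\begin{lemma}\label{l:word}
The word $u$ is uniformly recurrent and $p_u(n)=\Theta(nf(n))$. All occurrences of a factor of length $\ell$ start at positions congruent modulo $M(\ell)$.
\end{lemma}
\pf A letter $u_i$ with $\nu(i)=j$ repeats with period $P_{j+1}$, so $u$ is uniformly recurrent. Among $2^j$ consecutive positions exactly one is divisible by $2^j$. The letters at the others are determined by the starting position modulo $P_j$. Hence $p_u(2^j)=O(P_j)$.

Consider two occurrences, at distance $d>0$, of a factor of length at least $2^{j+1}$. If $t=\nu(d)<j$, the first occurrence contains a position $y$ with $\nu(y)=t+1$. Then $\nu(y+d)=t$, so $u_y\ne u_{y+d}$, a contradiction. Thus $2^j\mid d$. Now suppose that $P_t\mid d$ with $t<j$, and take a position $y$ of the first occurrence with $\nu(y)=t$. Then $\nu(y+d)=t$, and the second components of $u_y=u_{y+d}$ give $P_{t+1}\mid d$. By induction, $P_j\mid d$. This proves the last assertion, which implies $p_u(n)\ge M(n)$. \epf

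Suppose that $\Fac(u)\subseteq S^k$; we may assume that $S\subseteq\Fac(u)$. Define a directed graph on $\Z$. For each nonempty $w\in S$, draw an edge from $y$ to $y+|w|$ for every $y$ in the residue class modulo $M(|w|)$ where $w$ occurs. Add a loop at every vertex. For all $i,n\ge1$, a decomposition of $u[i,i+n)$ gives a path of $k$ edges from $i$ to $i+n$.

Fix $n$ and choose $i$ uniformly in $[1,M(n)]$. For a fixed integer $h$ and $1\le\ell\le n$, the probability that an edge of length $\ell$ starts at $i+h$ is at most $p_S(\ell)/M(\ell)$. So for a fixed finite set $H$ and $1\le a\le b\le n$, the expected number of edges that start in $i+H$ and have length in $[a,b]$ is
\begin{equation}\label{e:edges}
O\big(|H|\,\sigma_S(a,b)\big),\qquad\text{where}\quad\sigma_S(a,b)=\sum_{a\le\ell\le b}\frac{p_S(\ell)}{\ell f(\ell)}.
\end{equation}
The same holds for edges that end in $i+H$. If $p_S$ is bounded, then $\sigma_S=O(\sigma)$.

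\begin{lemma}\label{l:short}
Fix $t\le k$ and let $1=L_0\le L_1\le\dots\le L_t$. Except with probability
\[O\Big(\sum_{s=1}^tL_{s-1}\,\sigma_S(L_s,n)\Big),\]
in every path of $k$ edges from $i$ to $i+n$ and for all $s\le t$, the $s$th edge from either end is shorter than $L_s$.
\end{lemma}
\pf If the $s$th edge from the beginning is the first to violate its bound, then it starts in $[i,i+sL_{s-1}]$ and has length in $[L_s,n]$. Apply \eqref{e:edges}. The other end is symmetric. \epf

\begin{theorem}\label{t:series}
Let $f$ be any gauge. If $\Fac(u^{(f)})\subseteq S^k$ for some $k$, then
\[\sum_{n\ge1}\frac{p_S(n)}{nf(n)}=\infty.\]
\end{theorem}
\pf If the series converges, we can choose $L_1,\dots,L_k$ one after another so that the probability in Lemma~\ref{l:short} is less than 1 for all $n$. For $n>kL_k$, some $i$ then has no path of $k$ edges to $i+n$, a contradiction. \epf

\noindent{\sc End of the proof of Theorem~\ref{t:some}.} Suppose that $u\in\W_k$ and that $\rho_{2k}\to\infty$ along a sequence of values of $n$. Put $L_s=\rho_{2(k-s)+1}$ for $1\le s\le k$. By definition, $\sigma(L_s,n)=1/(\rho_{2(k-s)+2}-2)$. Lemma~\ref{l:sigma}(d) shows that the $L_s$ increase, that $L_{s-1}\sigma(L_s,n)\to0$ for each $s$, and that $kL_k<n$ for large $n$. So Lemma~\ref{l:short} again gives an $i$ with no path of $k$ edges to $i+n$. \epf

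To find the exact number of pieces, we also have to rule out one long edge in the middle of the path.

\begin{lemma}\label{l:odd}
Let $r\ge1$. Suppose that along a sequence $n\to\infty$ there are numbers $L_s$ and an integer $m$ with
\[1=L_0\le\dots\le L_{r-1}\le\sqrt{\log n}\le m\le n/(\log n)^5,\]
such that $L_{s-1}\sigma(L_s,n)\to0$ for $1\le s<r$, and $L_{r-1}\sigma(m,n)\to0$. Then $u\notin\W_{2r+1}$.
\end{lemma}
\pf Suppose that $k=2r+1$ and that $p_S$ is bounded. Put $H=[0,rL_{r-1}]$. Let $U$ be the set of all $h$ such that some edge shorter than $m$, possibly a loop, goes from $i+H$ to $i+h$. Let $U'$ be the set of all $h'$ such that some edge shorter than $m$ goes from $i+n-h'$ to $i+n-H$. Apply Lemma~\ref{l:short} with $t=r$ and $L_r=m$. With probability tending to 1, the middle edge of every path of $k$ edges from $i$ to $i+n$ joins $i+h$ to $i+n-h'$ for some $h\in U$ and $h'\in U'$.

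By \eqref{e:edges}, the expected sizes of $U$ and $U'$ are $O((\log n)^{3/2})$. So with probability tending to 1 both have at most $(\log n)^2$ elements. Their elements are $O(m)$, and the two sets depend only on $i$ modulo $M(m)$. Condition on this residue. For given $h\in U$ and $h'\in U'$, an edge from $i+h$ to $i+n-h'$ exists only if $i$ lies in one of $O(1)$ classes modulo $M(n-h-h')$. This has conditional probability $O(m/n)$. Since $(\log n)^4m/n\to0$, with probability tending to 1 there is no path of $k$ edges from $i$ to $i+n$, a contradiction. \epf

\noindent{\sc End of the proof of Theorem~\ref{t:each}.} If $f(n)$ is not $O(\log\log n)$, take integers $m\to\infty$ with $f(m)/\log\log m\to\infty$, and put $n=\lceil m(\log m)^6\rceil$. Then $\sigma(m,n)=O(\log\log m/f(m))\to0$. Lemma~\ref{l:odd} with $r=1$ gives $u\notin\W_3$.

Now let $f$ be slow, let $r\ge2$, and let $\rho_r\to\infty$ along a sequence. Choose an integer $E\ge2$ with $\rho_1^{1/E}\le\sqrt{\log n}$ for large $n$, and put $L_s=\rho_{r-s}^{1/E}$ for $1\le s<r$. By Lemma~\ref{l:sigma}(c,d), the $L_s$ increase and
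\[L_{s-1}\,\sigma(L_s,n)=O\big(\rho_{r-s+1}^{1/E}/\rho_{r-s+1}\big)\to0.\]
Since $\rho_2\to\infty$, we have $\sigma(\sqrt n,n)\to0$, and so $f(n)/\log n\to\infty$. For $m=\lfloor n/(\log n)^5\rfloor$ it follows that
\[L_{r-1}\,\sigma(m,n)=O\big(\sqrt{\log n}\,\log\log n/f(n)\big)\to0.\]
By Lemma~\ref{l:odd}, $u\notin\W_{2r+1}$. Thus $\Cl(f)\subseteq\W_{2r+1}$ forces $\rho_r$ to be bounded, which in turn was shown to give $\Cl(f)\subseteq\W_{2r}\subseteq\W_{2r+1}$. \epf

\section{Explicit thresholds}

On the scale of iterated logarithms, the question from \cite{CFPZ} has the following answer.

\begin{corollary}
Let $s\ge1$, $\varepsilon>0$ and $f(n)=\log n\,\log^{(2)}n\cdots\log^{(s)}n$. Every word of complexity $O(nf(n))$ belongs to $\W_4$, and $4$ cannot be replaced by $3$. Some uniformly recurrent word of complexity $\Theta(nf(n)(\log^{(s)}n)^\varepsilon)$ belongs to no $\W_k$.
\end{corollary}
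\pf The gauge $f$ is slow, and $\rho_1(n)\le(\log n)^2$ for large $n$. Comparison with an integral gives $\sigma((\log n)^2,n)=\Omega(\log^{(s+1)}n)$, so $\rho_2$ is bounded. Apply Theorem~\ref{t:each}. For the last assertion, apply Theorem~\ref{t:series} to the gauge $f(n)(\log^{(s)}n)^\varepsilon$, for which $\sigma(1,\infty)$ is finite. \epf

Next we settle the question on the cost.

\begin{corollary}
For every $\alpha\ge1$, a word of complexity $O(n^\alpha)$ has cost at most $\alpha-1$, and some uniformly recurrent word of complexity $\Theta(n^\alpha)$ has cost exactly $\alpha-1$.
\end{corollary}
\pf The upper bound is Theorem~\ref{t:two}. For the lower bound apply Theorem~\ref{t:series} with $f(n)=n^{\alpha-1}$, noting that $\sum n^{\beta-\alpha}$ converges for $\beta<\alpha-1$. \epf

These examples might suggest that four pieces suffice whenever $\sum1/(nf(n))$ diverges. This is false, and all the functions $\rho_r$ are needed.

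\begin{proposition}
For each $r\ge2$, the set $\W_{2r+2}\setminus\W_{2r+1}$ contains a word of complexity $O(n\log^2n)$. Moreover, there is a slow gauge $f$ such that $\sum1/(nf(n))=\infty$ and $u^{(f)}$ belongs to no $\W_k$.
\end{proposition}
\pf Let $c_1=2$ and $c_{t+1}\ge c_t^4$. Put $f=1$ on $[1,2]$, and for $y=\log n\ge1$ put
\[f(n)=\min\Big(y^2,\ \min_t\max\big(c_t^2,\ y^3/c_t^4\big)\Big).\]
This is a slow gauge. We have $f(n)=y^2$ for $c_t^4\le y\le c_{t+1}$, and $f(n)\le c_t^2$ for $y\le c_t^2$. The latter gives
\begin{equation}\label{e:flat}
\sigma(2^{c_t},2^{c_t^2})\ge1/2\quad\text{for large }t,
\end{equation}
so the series diverges. Since $f(n)\le\log^2n$ for $n\ge2$, Lemma~\ref{l:sigma}(c) gives $\rho_{s+1}=O(\log\rho_s)$. Hence $\rho_s(n)=O(\log^{(s)}n)$ for $s\ge2$. In the other direction, at $n_t=2^{c_{t+1}}$ we have $\rho_{s+1}=\Omega(\log\rho_s)$ as long as $\rho_s\ge2^{c_t^4}$.

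Define the sequence by $\log^{(r)}n_t=c_t^5$. Induction on $s\le r$ gives $\rho_s(n_t)=\Omega(\log^{(s)}n_t)$, so $\rho_r$ is unbounded. For $c_t^2\le\log n\le c_{t+1}^2$ we have $\rho_r(n)=O(c_t^5)$, which is less than $2^{c_t}$ for large $t$. Then $\rho_{r+1}(n)\le4$ by \eqref{e:flat}. Theorem~\ref{t:each} and its proof give $u^{(f)}\in\W_{2r+2}\setminus\W_{2r+1}$.

If instead we take $\log^{(t+1)}n_t=c_t^5$, the same induction shows that every $\rho_s$ is unbounded. By the proof of Theorem~\ref{t:some}, $u^{(f)}$ then belongs to no $\W_k$. \epf

\section{Conclusion}

For slow gauges, Theorem~\ref{t:each} and the theorem of \cite{CFPZ} on $\W_2$ determine exactly how many pieces are needed for all words of complexity $O(nf(n))$. The possible values are $2$, $3$, the even numbers from $4$ on, and infinity.

For gauges that are not slow our results are less complete. If $f(n)=n^{o(1)}$, Theorem~\ref{t:some} decides whether finitely many pieces suffice, but does not give their least number. If $f$ exceeds a fixed positive power of $n$ infinitely often and $\sum1/(nf(n))$ still diverges, we do not give a criterion. Can the number of pieces be described for such oscillating bounds by a recursion similar to that for $\rho_r$?

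\end{document}
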